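\documentclass[10pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\En}{E_{\mathrm{nK}}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Ann}{\operatorname{Ann}}
\setlist[enumerate]{label=(\alph*),leftmargin=2.8em,itemsep=3pt}
\title{Hodge--Riemann relations for big classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

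\begin{document}
\begin{abstract}
We extend the hard Lefschetz theorem and the mixed Hodge--Riemann relations from the K\"ahler cone to the big cone of a compact K\"ahler manifold. A big class, which need not be nef, satisfies them in every bidegree $(p,q)$ for which $\max\{p,q\}$ is at least the dimension of its non-K\"ahler locus. This range is optimal. For a product of different big classes, the hypothesis becomes a Hall-type condition on the intersections of their non-K\"ahler loci. In the remaining bidegrees, every failure of the relations is detected by restriction to these loci, also on manifolds of Fujiki class. We further prove the relations for direct images of sequentially positive classes under blow-ups. As applications, we obtain Khovanskii--Teissier inequalities and injectivity of the power map beyond the nef cone.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

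\section{Introduction}

Let $X$ be a connected compact K\"ahler manifold of dimension $d$, let $p,q\ge0$, and put $r=d-p-q\ge0$. For real classes $\Omega\in H^{r,r}(X)$ and $\alpha_0\in H^{1,1}(X)$, set
\begin{gather*}
 Q_\Omega(\beta,\gamma)=(\sqrt{-1})^{p-q}(-1)^{(p+q)(p+q-1)/2}\int_X\Omega\,\beta\,\overline\gamma
 \qquad\bigl(\beta,\gamma\in H^{p,q}(X)\bigr),\\
 P^{p,q}(\Omega,\alpha_0)=\{\beta\in H^{p,q}(X):\Omega\,\alpha_0\,\beta=0\}.
\end{gather*}
We call $(\Omega,\alpha_0)$ a \emph{Hodge--Riemann pair} in bidegree $(p,q)$ if the following hold.
\begin{enumerate}
\item Multiplication by $\Omega$ is an isomorphism $H^{p,q}(X)\to H^{d-q,d-p}(X)$.
\item The form $Q_\Omega$ is positive definite on $P^{p,q}(\Omega,\alpha_0)$.
\item There is an orthogonal decomposition $H^{p,q}(X)=P^{p,q}(\Omega,\alpha_0)\oplus\alpha_0H^{p-1,q-1}(X)$.
\end{enumerate}
The mixed Hodge--Riemann theorem of Dinh--Nguy\^en \cite{dn} and Cattani \cite{cattani} says that $(\alpha_1\cdots\alpha_r,\alpha_0)$ is such a pair when all the $\alpha_i$ are K\"ahler. We ask how much of this theorem survives outside the K\"ahler cone.

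Two directions have been studied. The first leads to the boundary of the cone. De Cataldo and Migliorini treated semiample classes defining semismall maps \cite{dcm}. Products of semiample or nef classes were studied by Hu--Xiao, Hu--Shang--Xiao, Li--Zheng and Hu \cite{hx,hsx,lz,hu}. The second direction uses smooth forms that are partially positive at every point. After work of Xiao \cite{xiao} and Zhang \cite{zhang}, Li \cite{li} proved the relations in all bidegrees for $m$-positive and sequentially positive forms.

This paper treats a third direction, the one met in birational geometry. A real $(1,1)$-class $\alpha$ is \emph{big} if it contains a K\"ahler current. Its \emph{non-K\"ahler locus} $\En(\alpha)$ is the common singular set of its K\"ahler currents with analytic singularities \cite{boucksom}. This is a proper analytic subset, empty exactly when $\alpha$ is K\"ahler. For a big line bundle on a projective manifold it is the augmented base locus. A big class can be negative on curves and can have negative top self-intersection. All products below are ordinary cup products.

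\subsection{Big classes and their non-K\"ahler loci}
The empty set is given dimension $-\infty$ and codimension $+\infty$.

\begin{mainthm}[Mixed Hodge--Riemann relations for big classes]\label{main:big}
Let $\alpha_0,\ldots,\alpha_r$ be big classes on $X$, where $r=d-p-q$. Suppose that
\begin{equation}\label{eq:hall}
 \codim\bigcap_{i\in I}\En(\alpha_i)\ \ge\ |I|+\min\{p,q\}
\end{equation}
for every nonempty $I\subseteq\{0,\ldots,r\}$. Then $(\alpha_1\cdots\alpha_r,\alpha_0)$ is a Hodge--Riemann pair in bidegree $(p,q)$.
\end{mainthm}

A set $I$ containing the index of a K\"ahler class imposes no condition. Taking all the factors equal gives the following statement.

\begin{corollary}\label{main:single}
Let $\alpha$ be big, let $l=\dim\En(\alpha)$, and let $\omega$ be K\"ahler. If
\[
 p+q\le d,\qquad \max\{p,q\}\ge l,
\]
then $(\alpha^{d-p-q},\omega)$ is a Hodge--Riemann pair in bidegree $(p,q)$. If $\max\{p,q\}>l$, so is $(\alpha^{d-p-q},\alpha)$. In particular,
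\[
 \alpha^{d-k}\colon H^k(X,\R)\longrightarrow H^{2d-k}(X,\R)
\]
is an isomorphism whenever $2l-1\le k\le d$.
\end{corollary}

The range is optimal. Proposition~\ref{prop:sharp} gives, for all $p+q<d$ with $\max\{p,q\}\le d-2$, a big class with $l=\max\{p,q\}+1$ for which hard Lefschetz fails. Example~\ref{ex:reference} shows that $\omega$ cannot be replaced by $\alpha$ when $\max\{p,q\}=l$.

The closest earlier statement known to us is Wilson's observation that a strictly movable divisor class on a Calabi--Yau threefold defines a Lorentzian form on divisor classes \cite[Section~3]{wilson}. It corresponds to $d=3$ and $p=q=1$. Partial positivity also gives some information. If $X$ is projective and $c=\codim\En(\alpha)$, then $\alpha$ is K\"ahler on a general complete intersection of dimension $c$. Hence \cite[Corollary~1.1 and Proposition~1.3]{li} apply to the product of $\alpha^j$ with a power of a very ample class when $j+p+q\le c$. Theorem~\ref{main:big} needs only $j+\min\{p,q\}\le c$.

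The range $\max\{p,q\}\ge l$ and the special role of $\omega$ also occur in Li's theorem on weakly $(m,l)$-positive forms \cite[Theorem~3]{li}. That theorem is pointwise, whereas Theorem~\ref{main:big} cannot be obtained from smooth representatives on $X$. Indeed, a real $(1,1)$-form on $\C^3$ satisfying the relations in bidegree $(1,1)$ is positive definite.

To prove Theorem~\ref{main:big}, we pass to a modification on which each $\alpha_i$ is the sum of a nef class and a divisor. Condition \eqref{eq:hall} lets us discard the divisors. The difficulty is that the pullback of $\omega$ is only nef, and a class that is primitive for a nef class can have either sign. We express the obstruction to positivity through antiholomorphic forms on subvarieties of the non-K\"ahler loci, and show that these forms vanish. This gives semipositivity. An induction in which one factor is doubled then removes the radical.

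\subsection{Arbitrary bidegrees and manifolds of Fujiki class}
Without \eqref{eq:hall}, the relations still hold on the classes that vanish along the non-K\"ahler loci. This simpler statement needs no K\"ahler metric. Recall that a compact complex manifold carrying a big class is of Fujiki class \cite[Theorem~3.4]{dp}, so its cohomology has a Hodge decomposition.

\begin{mainthm}[Localization on the non-K\"ahler locus]\label{main:local}
Let $\alpha_0,\ldots,\alpha_r$ be big classes on a compact complex manifold $X$ of dimension $d=p+q+r$. Put $\Omega=\alpha_1\cdots\alpha_r$ and $Z=\bigcup_i\En(\alpha_i)$. Then $Q_\Omega$ is positive definite on
\[
 \{\beta\in P^{p,q}(\Omega,\alpha_0):\beta|_Z=0\text{ in }H^{p+q}(Z,\C)\}.
\]
In particular, the kernel of $\Omega$ on $H^{p,q}(X)$ injects into $H^{p+q}(Z,\C)$. If $\max\{p,q\}>\dim Z$, then $Q_\Omega$ is positive definite on all of $P^{p,q}(\Omega,\alpha_0)$, and $\Omega$ satisfies hard Lefschetz in bidegree $(p,q)$.
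\end{mainthm}

\subsection{Sequential positivity on a modification}
Let $(Y,\kappa)$ be a compact K\"ahler $d$-fold. Following \cite{li}, smooth closed real $(1,1)$-forms $\eta_1,\ldots,\eta_j$ on $Y$ form a \emph{globally good prefix} if
\[
 \eta_1\wedge\cdots\wedge\eta_{i-1}\wedge\eta_i^a\wedge\kappa^{d-i+1-a}>0
 \qquad(1\le i\le j,\ 1\le a\le d-i+1).
\]
Li's relations for such prefixes descend along blow-ups, although the resulting classes need not be big.

\begin{mainthm}[Direct images of good prefixes]\label{main:good}
Let $(X,\omega)$ be a compact K\"ahler $d$-fold, and let $\pi\colon Y\to X$ be a composition of blow-ups with smooth centers lying over an analytic set $Z$. Let $(\eta_1,\ldots,\eta_j)$ be a globally good prefix on $Y$, and put $\alpha_i=\pi_*[\eta_i]$. If
\[
 p,q\ge1,\qquad j\le d-p-q,\qquad \codim Z\ge j+\min\{p,q\},
\]
then $(\alpha_1\cdots\alpha_j\,\omega^{d-p-q-j},\omega)$ is a Hodge--Riemann pair in bidegree $(p,q)$.
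\end{mainthm}

The case $Z=\varnothing$ is contained in \cite[Corollary~7.4]{li}, which our proof uses. Corollary~\ref{cor:currents} applies Theorem~\ref{main:good} to singular $m$-positive currents. The conjectures of \cite{li} on numerical criteria and the generalized Hessian equation are neither used nor settled here.

\subsection{Intersection inequalities and the power map}
Let $\mathcal K_l(X)$ be the set of big classes with $\dim\En(\alpha)\le l$. These are open convex cones, studied in the algebraic setting by Payne \cite{payne}. On a threefold, $\mathcal K_1(X)$ is the modified K\"ahler cone, the transcendental counterpart of the interior of the movable cone.

\begin{corollary}\label{main:power}
Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $d\ge2$.
\begin{enumerate}
\item Let $1\le l\le d-1$, $\alpha\in\mathcal K_l(X)$, and $s_j=\int_X\alpha^j\omega^{d-j}$. For $1\le j\le d-l$ we have $s_j>0$ and $s_j^2\ge s_{j-1}s_{j+1}$. Equality holds only if $\alpha$ is proportional to $\omega$.
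\item The Hessian of $\alpha\mapsto\int_X\alpha^d$ has signature $(1,h^{1,1}(X)-1)$ throughout $\mathcal K_1(X)$. The map $\alpha\mapsto\alpha^{d-1}$ is a real-analytic diffeomorphism from $\mathcal K_1(X)$ onto an open cone in $H^{d-1,d-1}(X,\R)$.
\end{enumerate}
\end{corollary}

On the K\"ahler cone, injectivity of the power map is due to Fu and Xiao \cite{fx}.

\subsection*{Organization}
Section~\ref{sec:pre} collects facts on signatures, Hodge--Lefschetz modules and K\"ahler currents. Section~\ref{sec:model} proves semipositivity on primitive classes. The three theorems are proved in Section~\ref{sec:proofs}. Section~\ref{sec:app} contains the applications and the examples showing sharpness.

\section{Preliminaries}\label{sec:pre}

We use the same letter for a K\"ahler form or a divisor and for its class. For an index set $I$, we write $\alpha_I=\prod_{i\in I}\alpha_i$, and likewise for other families of classes. We abbreviate $Q(x,x)$ to $Q(x)$, and write $Q_\Omega^{p,q}$ when the bidegree matters. By conjugation, we may always assume $p\ge q$.

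\subsection{Signatures}
Let $N(p,q)$ be the negative index of $Q^{p,q}_{\omega^{d-p-q}}$ for a K\"ahler class $\omega$. Thus $N(p,0)=0$ and $N(p,q)=h^{p-1,q-1}(X)-N(p-1,q-1)$. Call $Q^{p,q}_\Omega$ \emph{standard} if it is nondegenerate and has negative index $N(p,q)$. By Poincar\'e duality, nondegeneracy is the hard Lefschetz property. In bidegree $(p,0)$ every class is primitive, and standard means positive definite.

\begin{lemma}\label{lem:signature}
Let $p,q\ge1$, and let $\alpha$ be a real $(1,1)$-class such that $Q^{p-1,q-1}_{\Omega\alpha^2}$ is standard. If $Q^{p,q}_\Omega$ is semipositive on $P^{p,q}(\Omega,\alpha)$, then its negative index is $N(p,q)$. If $Q^{p,q}_\Omega$ is standard, then $(\Omega,\alpha)$ is a Hodge--Riemann pair.
\end{lemma}
\begin{proof}
We have
\begin{equation}\label{eq:shift}
 Q^{p,q}_\Omega(\alpha u,\alpha v)=-Q^{p-1,q-1}_{\Omega\alpha^2}(u,v).
\end{equation}
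Hence $Q_\Omega$ is nondegenerate on $\alpha H^{p-1,q-1}(X)$, with negative index $N(p,q)$. By Poincar\'e duality, the orthogonal complement of this subspace is $P^{p,q}(\Omega,\alpha)$. Both assertions follow.
\end{proof}

The last step of the next proof is the perturbation argument of \cite[Lemma~5.1]{li}.

\begin{lemma}[Removing the radical]\label{lem:radical}
Let $p,q\ge1$ and $\Omega=\alpha\Omega'$, with $\alpha$ a real $(1,1)$-class. Suppose that
\begin{enumerate}
\item $Q^{p,q}_{(\alpha-s\omega)\Omega'}$ has negative index $N(p,q)$ for all small $s\ge0$;
\item $Q^{p,q}_{\omega\Omega'}$ and $Q^{p-1,q-1}_{\omega\Omega'\alpha^2}$ are standard.
\end{enumerate}
Then $Q^{p,q}_\Omega$ is standard.
\end{lemma}
\begin{proof}
By (a), it suffices to prove nondegeneracy. Suppose $\Omega x=0$ with $x\ne0$. Then $x\in P^{p,q}(\omega\Omega',\alpha)$, so (b) and Lemma~\ref{lem:signature} give $Q_{\omega\Omega'}(x)>0$. Let $L$ be a subspace of dimension $N(p,q)$ on which $Q_\Omega$ is negative definite. On $L\oplus\C x$, the form $Q_\Omega-sQ_{\omega\Omega'}$ has matrix
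\[
 \begin{pmatrix}Q_\Omega|_L+O(s)&O(s)\\O(s)&-sQ_{\omega\Omega'}(x)\end{pmatrix}.
\]
This is negative definite for small $s>0$, contrary to (a).
\end{proof}

\subsection{Hodge--Lefschetz modules}
Let $Y$ be a compact K\"ahler $d$-fold and let $\Theta$ be a real $(d-k,d-k)$-class. The quotient $M_\Theta=H^*(Y,\C)/\Ann(\Theta)$ carries the perfect pairing $\int_Y\Theta xy$. We say that $M_\Theta$ is \emph{polarized}, of weight $k$, if for every K\"ahler class $\kappa$ and all $a+b\le k$ the map
\[
 \kappa^{k-a-b}\colon M_\Theta^{a,b}\longrightarrow M_\Theta^{k-b,k-a}
\]
is an isomorphism, and $Q_{\Theta\kappa^{k-a-b}}$ is positive definite on the kernel of $\kappa^{k-a-b+1}$ in $M_\Theta^{a,b}$. The same definition applies to subquotients. We use two known results. In both, $M_\Theta$ is polarized of weight $k$ and $\lambda$ is a nef class.
\begin{enumerate}
\item[(D)] \emph{Descent.} The module $M_{\Theta\lambda}$ is polarized. This is the descent lemma of Cattani, Kaplan and Schmid \cite[Lemma~1.16]{cks}; see also \cite[Theorem~3.2]{cattani}.
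\item[(C)] \emph{The central quotient.} The subquotient $\ker\lambda/(\ker\lambda\cap\lambda M_\Theta)$ of $M_\Theta$ inherits a perfect pairing and is polarized of weight $k$. See Amini, Huh and Larson \cite[Corollary~1.11 and Theorem~3.13]{ahl}.
\end{enumerate}
Both are stated in this form in \cite[Lemmas~2.14 and~2.15]{li}.

\begin{lemma}\label{lem:central}
Let $M_\Theta$ be polarized of weight $p+q$, let $\lambda$ be nef, and let $\kappa$ be K\"ahler. Suppose that $x\in H^{p,q}(Y)$ satisfies $\Theta\lambda x=0$ and
\[
 \int_Y\Theta\kappa xy=0\qquad\text{for all }y\in H^{q-1,p-1}(Y)\text{ with }\Theta\lambda y=0.
\]
Then $Q_\Theta(x)\ge0$.
\end{lemma}
\begin{proof}
The first condition says that $x$ defines an element of the central quotient. By the second, $\kappa x$ is zero there. Thus $x$ is $\kappa$-primitive of middle degree in the central quotient, and (C) applies.
\end{proof}

\subsection{K\"ahler currents and divisors}
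Let $\alpha$ be big. By \cite[Theorem~3.17]{boucksom}, it contains a current $T\ge\varepsilon\omega$, with $\varepsilon>0$, whose local potentials have the form $c\log\sum_a|f_a|^2+O(1)$. Here $c>0$, and the $f_a$ generate a coherent ideal $\mathcal I$ with zero set $\En(\alpha)$. In particular, $\En(\alpha-s\omega)\subseteq\En(\alpha)$ for $0\le s<\varepsilon$.

Let $f\colon W\to X$ be a holomorphic map from a compact K\"ahler manifold, with $\mathcal I\cdot\mathcal O_W=\mathcal O_W(-D)$ for a divisor $D$. Then $f^*T-c[D]-\varepsilon f^*\omega$ is a closed positive current with bounded potentials. By Demailly's regularization theorem \cite{dem92},
\begin{equation}\label{eq:nef}
 f^*\alpha-cD-\varepsilon f^*\omega\quad\text{is nef.}
\end{equation}

\begin{lemma}\label{lem:type}
Let $\pi\colon Y\to X$ be a modification of compact complex manifolds. Let $E_1,\ldots,E_s$, with $s\ge1$, be real divisors on $Y$, where $E_i$ is supported over an analytic set $Z_i\subseteq X$. If $\xi$ is the class of a smooth closed $(a,b)$-form on $X$ and $a>\dim(Z_1\cap\cdots\cap Z_s)$, then
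\[
 E_1\cdots E_s\cdot\pi^*\xi=0.
\]
\end{lemma}
\begin{proof}
We claim that $E_1\cdots E_s$ is a sum of classes $f_*u$, where $f\colon W\to Y$ is a holomorphic map from a connected compact manifold and $\pi f(W)\subseteq Z_1\cap\cdots\cap Z_s$. Start with the identity map and multiply by one prime divisor $F$ at a time. If $f(W)\subseteq F$, use $F\cdot f_*u=f_*(u\cdot f^*F)$. Otherwise $f^*F$ is a divisor on $W$, and we replace $W$ by resolutions of its components. This proves the claim.

For each such $f$, the differential of $\pi f$ has rank less than $a$ everywhere. Hence every $(a,b)$-form on $X$ pulls back to zero on $W$. The projection formula concludes the proof.
\end{proof}

\section{Semipositivity on primitive classes}\label{sec:model}

Fix a K\"ahler form $\omega$ on $X$ and integers $p\ge q\ge1$. Let $r=d-p-q$, let $\alpha_1,\ldots,\alpha_r$ be real $(1,1)$-classes, and put $\Omega=\alpha_1\cdots\alpha_r$.

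\begin{definition}\label{def:model}
A \emph{model} of $(\alpha_1,\ldots,\alpha_r)$ with loci $Z_1,\ldots,Z_r$ is a composition $\pi\colon Y\to X$ of blow-ups with smooth centers over the analytic set $\bigcup_iZ_i$, together with decompositions
\[
 \pi^*\alpha_i=A_i+E_i,
\]
where $E_i$ is a real divisor supported over $Z_i$. We put $\Theta=A_1\cdots A_r$ and $\lambda=\pi^*\omega$, and we require the following.
\begin{enumerate}
\item[(M1)] The module $M_\Theta$ is polarized.
\item[(M2)] Let $F$ be an exceptional prime divisor and $V=\pi(F)$. There are K\"ahler resolutions $\mu\colon F'\to F$ and $\nu\colon W\to V$, and a holomorphic map $g\colon F'\to W$ with $\nu g=\pi\mu$, having this property. Whenever $V\not\subseteq Z_i$, we have $\mu^*A_i=g^*B_i$ for a class $B_i$ on $W$ such that $B_i-\varepsilon\nu^*\omega$ is nef for some $\varepsilon>0$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:exists}
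Big classes $\alpha_1,\ldots,\alpha_r$ have a model with loci $Z_i=\En(\alpha_i)$.
\end{lemma}
\begin{proof}
Choose currents $T_i\in\alpha_i$ as above, with ideals $\mathcal I_i$ and coefficients $c_i$. By Hironaka's principalization theorem, there is a composition $\pi$ of smooth blow-ups over $\bigcup_iZ_i$ with $\mathcal I_i\cdot\mathcal O_Y=\mathcal O_Y(-D_i)$ for all $i$. Put $E_i=c_iD_i$. Each $A_i$ is nef by \eqref{eq:nef}, so (M1) follows from the classical Hodge--Riemann relations and (D).

Given $F$, choose $\nu\colon W\to V$ so that $\mathcal I_i\cdot\mathcal O_W=\mathcal O_W(-D_i')$ whenever $V\not\subseteq Z_i$. Let $F'$ resolve the singularities of $F$ and the indeterminacy of $F\dashrightarrow W$. The divisors $\mu^*D_i$ and $g^*D_i'$ are equal, since both are defined by $\mathcal I_i\cdot\mathcal O_{F'}$. By \eqref{eq:nef}, the classes $B_i=\nu^*\alpha_i-c_iD_i'$ satisfy (M2).
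\end{proof}

For the rest of this section, fix a model whose loci satisfy $\codim\bigcap_{i\in I}Z_i\ge|I|+q$ for every nonempty $I\subseteq\{1,\ldots,r\}$. Writing $I^c$ for the complement of $I$, this condition reads
\begin{equation}\label{eq:dim}
 \dim\bigcap_{i\in I}Z_i\le p+|I^c|.
\end{equation}

\begin{lemma}\label{lem:compare}
If $\xi\in H^{a,b}(X)$ and $a>p$, then $\Theta\cdot\pi^*\xi=\pi^*(\Omega\xi)$.
\end{lemma}
\begin{proof}
Expanding $\Theta=\prod_i(\pi^*\alpha_i-E_i)$, we find
\[
 \Theta\cdot\pi^*\xi-\pi^*(\Omega\xi)=\sum_{I\ne\varnothing}(-1)^{|I|}E_I\cdot\pi^*(\alpha_{I^c}\xi).
\]
The class $\alpha_{I^c}\xi$ has holomorphic degree $a+|I^c|>p+|I^c|$. Each term vanishes by \eqref{eq:dim} and Lemma~\ref{lem:type}.
\end{proof}

Lemma~\ref{lem:compare} does not apply to classes of bidegree $(p,q)$. The next lemma controls their interaction with the exceptional divisors.

\begin{lemma}\label{lem:exceptional}
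Let $y\in H^{q-1,p-1}(Y)$ satisfy $\Theta\lambda y=0$. For every exceptional prime divisor $F$ and every $\beta\in H^{p,q}(X)$,
\[
 \int_YF\cdot\Theta\, y\,\pi^*\beta=0.
\]
\end{lemma}
\begin{proof}
Use the notation of (M2). Put $I=\{i:V\subseteq Z_i\}$, $J=I^c$, and $v=\dim V$. The set $I$ is nonempty because $V$ is irreducible and lies in $\bigcup_iZ_i$. Thus $v\le p+|J|$ by \eqref{eq:dim}. Define
\[
 u=g_*\mu^*(A_I\,y)\in H^*(W,\C).
\]
By the projection formula, $g_*\mu^*(\Theta y)=B_Ju$. Consequently,
\begin{equation}\label{eq:u}
 \int_YF\cdot\Theta\,y\,\pi^*\beta=\int_WB_J\,u\,\nu^*\beta,
 \qquad \nu^*\omega\cdot B_J\,u=0.
\end{equation}
It suffices to show that $u=0$.

The class $A_Iy$ has bidegree $(|I|+q-1,|I|+p-1)$, and $g_*$ lowers each degree by $d-1-v$. Since $d=p+q+|I|+|J|$, the bidegree of $u$ is
\[
 (v-p-|J|,\ v-q-|J|).
\]
If $v<p+|J|$, then $u=0$. Suppose that $v=p+|J|$. Then $u$ is represented by an antiholomorphic form of degree $p-q$. As $q\ge1$, the second identity in \eqref{eq:u} gives
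\[
 Q_{B_J(\nu^*\omega)^q}(u)=0.
\]
Write $B_i=(B_i-\varepsilon\nu^*\omega)+\varepsilon\nu^*\omega$, with $\varepsilon>0$ small, and expand. A product of nef classes defines a semipositive form on $H^{0,p-q}(W)$, because it is a limit of products of K\"ahler classes. Therefore
\[
 0\ge\varepsilon^{|J|}Q_{(\nu^*\omega)^{|J|+q}}(u).
\]
The form $\nu^*\omega$ is semipositive, and is positive on a dense open subset of $W$. The right side is thus strictly positive unless $u=0$.
\end{proof}

\begin{proposition}\label{prop:semi}
If $(\alpha_1,\ldots,\alpha_r)$ has a model satisfying \eqref{eq:dim}, then $Q_\Omega$ is semipositive on $P^{p,q}(\Omega,\omega)$.
\end{proposition}
\begin{proof}
Let $\beta\in P^{p,q}(\Omega,\omega)$ and $x=\pi^*\beta$. The classes $\omega\beta$ and $\beta\overline\beta$ have holomorphic degrees $p+1$ and $p+q$, both larger than $p$. Lemma~\ref{lem:compare} gives
\[
 \Theta\lambda x=\pi^*(\Omega\omega\beta)=0,\qquad Q_\Theta(x)=Q_\Omega(\beta).
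\]
Since $\pi$ is a composition of smooth blow-ups, there is an exceptional real divisor $G$ for which $\kappa=\lambda-G$ is K\"ahler. Let $y\in H^{q-1,p-1}(Y)$ satisfy $\Theta\lambda y=0$. By Lemma~\ref{lem:exceptional},
\[
 \int_Y\Theta\kappa xy=\int_Y\Theta\lambda yx-\int_YG\cdot\Theta yx=0.
\]
By (M1) and Lemma~\ref{lem:central}, $Q_\Theta(x)\ge0$.
\end{proof}

\section{Proofs of the Hodge--Riemann relations}\label{sec:proofs}

\subsection{Big classes}
\begin{proof}[Proof of Theorem~\ref{main:big}]
Let $p\ge q$. Call a sequence $(\alpha_1,\ldots,\alpha_r)$ of $r=d-p-q$ big classes \emph{$(p,q)$-admissible} if \eqref{eq:hall} holds for every nonempty $I\subseteq\{1,\ldots,r\}$. We prove that $Q^{p,q}_\Omega$ is standard for the product $\Omega$ of every such sequence. We argue by induction on $q$, and then on the number of entries that are not K\"ahler.

Let $q=0$, and choose currents $T_i\in\alpha_i$ with $T_i\ge\varepsilon\omega$ whose potentials are locally bounded outside $\En(\alpha_i)$. We use Demailly's theorem on products of currents \cite[Chapter~III, Theorem~4.5 and Corollary~4.11]{dembook}. It states that a product of closed positive $(1,1)$-currents is defined when the unbounded loci of any $s$ of them meet in an analytic set of codimension at least $s$. The product is closed, represents the cup product, and is locally a limit of products of smooth positive forms. In particular it is strongly positive. Apply this to every subfamily of the currents $T_i-\varepsilon\omega$, and expand $\Omega=\prod_i((\alpha_i-\varepsilon\omega)+\varepsilon\omega)$. For a nonzero holomorphic $p$-form $\beta$, we obtain
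\[
 Q_\Omega(\beta)\ge\varepsilon^rQ_{\omega^r}(\beta)>0.
\]

Now let $q\ge1$. The sequence $(\alpha_1,\ldots,\alpha_r,\omega,\omega)$ is $(p-1,q-1)$-admissible, so $Q^{p-1,q-1}_{\Omega\omega^2}$ is standard. Lemma~\ref{lem:exists}, Proposition~\ref{prop:semi} and Lemma~\ref{lem:signature} show that $Q^{p,q}_\Omega$ has negative index $N(p,q)$. This holds for every $(p,q)$-admissible sequence.

If all entries are K\"ahler, then $Q_\Omega$ is standard by \cite{dn,cattani}. Otherwise, assume that $\alpha_1$ is not K\"ahler and write $\Omega=\alpha_1\Omega'$. We check the hypotheses of Lemma~\ref{lem:radical}. For small $s\ge0$, the sequence $(\alpha_1-s\omega,\alpha_2,\ldots,\alpha_r)$ is $(p,q)$-admissible. This gives (a). The sequence $(\omega,\alpha_2,\ldots,\alpha_r)$ is $(p,q)$-admissible and has fewer non-K\"ahler entries, so $Q^{p,q}_{\omega\Omega'}$ is standard. Finally,
\[
 (\alpha_1,\alpha_1,\alpha_2,\ldots,\alpha_r,\omega)
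\]
is $(p-1,q-1)$-admissible. Indeed, doubling $\alpha_1$ raises $|I|$ by at most one, while $q$ drops by one. Hence $Q^{p-1,q-1}_{\omega\Omega'\alpha_1^2}$ is standard, which gives (b). The induction is complete.

Suppose now that \eqref{eq:hall} also holds for the sets containing $0$. If $q\ge1$, the same counting shows that $(\alpha_0,\alpha_0,\alpha_1,\ldots,\alpha_r)$ is $(p-1,q-1)$-admissible. Thus both $Q^{p,q}_\Omega$ and $Q^{p-1,q-1}_{\Omega\alpha_0^2}$ are standard, and Lemma~\ref{lem:signature} proves the theorem. If $q=0$, the theorem is the positivity of $Q_\Omega$ established above.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{main:single}]
Let $p\ge q$ and $\alpha_1=\cdots=\alpha_r=\alpha$. For $\alpha_0=\omega$, condition \eqref{eq:hall} follows from $d-l\ge r+q$, which means $l\le p$. For $\alpha_0=\alpha$, it follows from $d-l\ge r+1+q$, which means $l<p$. If $p+q\ge2l-1$, then $p\ge l$. This gives the last assertion.
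\end{proof}

\begin{remark}
Let $\alpha_1,\ldots,\alpha_r$ be only pseudoeffective, and suppose that \eqref{eq:hall} holds with their non-nef loci \cite{boucksom} in place of $\En(\alpha_i)$. For $s>0$, the set $\En(\alpha_i+s\omega)$ lies in the non-nef locus of $\alpha_i$. Hence $Q_\Omega$ is a limit of standard forms. Its positive and negative indices are therefore at most those of the K\"ahler case.
\end{remark}

\subsection{Localization}
\begin{proof}[Proof of Theorem~\ref{main:local}]
Fix a Hermitian metric $h$. Boucksom's theorem holds on any compact complex manifold, so we may choose currents $T_i\ge\varepsilon h$ in $\alpha_i$ with analytic singularities along $\En(\alpha_i)$. Principalize their ideals by a composition $\pi\colon Y\to X$ of smooth blow-ups over $Z$. Then $\pi^*T_i=c_i[D_i]+R_i$, where $R_i\ge\varepsilon\pi^*h$ has bounded potentials. There are an exceptional real divisor $G$ and a smooth closed form $\rho$ in the class $-G$ such that $\pi^*h+\rho>0$. The class of $R_i+\varepsilon\rho$ is K\"ahler by regularization, as in \cite[Theorem~3.4]{dp}. Thus
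\begin{equation}\label{eq:kahlermodel}
 \pi^*\alpha_i=A_i+E_i,\qquad A_i\text{ K\"ahler},\quad E_i\text{ supported over }Z.
\end{equation}

Let $0\ne\beta\in P^{p,q}(\Omega,\alpha_0)$. If $\beta|_Z=0$, then $E_i\cdot\pi^*\beta=0$ for all $i$. By Lemma~\ref{lem:type}, the same holds for every $\beta$ when $\max\{p,q\}>\dim Z$. In either case,
\[
 A_0A_1\cdots A_r\,\pi^*\beta=0,\qquad Q_\Omega(\beta)=Q_{A_1\cdots A_r}(\pi^*\beta).
\]
Since $\pi^*$ is injective, the mixed theorem on $Y$ gives $Q_\Omega(\beta)>0$. A class killed by $\Omega$ is primitive and isotropic, so the assertions on the kernel follow.
\end{proof}

\subsection{Good prefixes}
We recall three facts from \cite[Proposition~2.10, Theorem~1 and Corollary~7.4]{li}. A globally good prefix stays good if we perturb or delete its last term. As long as the length is at most $d$, it also stays good if we repeat its last term or append K\"ahler forms. Its product is strictly strongly positive at every point. Finally, if $(\eta_1,\ldots,\eta_{d-a-b})$ is globally good, then its product and any K\"ahler class form a Hodge--Riemann pair in bidegree $(a,b)$.

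\begin{proof}[Proof of Theorem~\ref{main:good}]
Let $p\ge q\ge1$, $r=d-p-q$, $\lambda=\pi^*\omega$ and $\Omega=\alpha_1\cdots\alpha_j\omega^{r-j}$. We use induction on $q$ and then on $j$ to show that $Q^{p,q}_\Omega$ and $Q^{p-1,q-1}_{\Omega\omega^2}$ are standard. By Lemma~\ref{lem:signature}, this proves the theorem. The case $j=0$ is classical, so let $j\ge1$.

For $i\le j$, put $A_i=[\eta_i]$ and $Z_i=Z$. Then $E_i=\pi^*\alpha_i-A_i$ is the class of an exceptional real divisor. For $j<i\le r$, put $\alpha_i=\omega$, $A_i=\lambda$ and $Z_i=\varnothing$. The facts just recalled show that $M_{A_1\cdots A_j}$ is polarized, and (D) gives (M1). Condition (M2) holds with $B_i=\nu^*\omega$. We thus have a model satisfying \eqref{eq:dim}.

Write $\Omega=\alpha_j\Omega'$ and $\Psi=\omega\Omega'$. We claim that
\begin{equation}\label{eq:lower}
 Q^{p-1,q-1}_{\Omega\omega^2}\quad\text{and}\quad Q^{p-1,q-1}_{\Psi\alpha_j^2}\quad\text{are standard.}
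\end{equation}
For $q\ge2$, this is the induction hypothesis for the prefixes $(\eta_1,\ldots,\eta_j)$ and $(\eta_1,\ldots,\eta_j,\eta_j)$.

Let $q=1$. Then $\dim Z\le p+r-j$, so Lemma~\ref{lem:type} gives
\begin{equation}\label{eq:kill}
 E_i\,\lambda^{r-j+1}\pi^*\xi=0\qquad\bigl(\xi\in H^{a,b}(X),\ a\ge p\bigr).
\end{equation}
Put $\Phi=A_1\cdots A_{j-1}\lambda^{r-j+1}$. By strict strong positivity, each of $\Theta\lambda^2$, $\Phi\lambda^2$ and $\Phi A_j^2$ defines a positive definite form on $H^{p-1,0}(Y)$ and on $H^{0,p-1}(Y)$. Let $0\ne\gamma\in H^{p-1,0}(X)$. By \eqref{eq:kill},
\[
 Q_{\Omega\omega^2}(\gamma)=Q_{\Theta\lambda^2}(\pi^*\gamma)>0.
\]
Next put $x=E_j\pi^*\gamma$. By \eqref{eq:kill}, we have $\Phi\lambda x=0$, and $x$ is $Q_\Phi$-orthogonal to $\pi^*(\alpha_j\gamma)$. The module $M_\Phi$ is polarized, and $\Phi\lambda$ is injective on $H^{0,p-1}(Y)$. Hence Lemma~\ref{lem:central} gives $Q_\Phi(x)\ge0$. Since $A_j\pi^*\gamma=\pi^*(\alpha_j\gamma)-x$, equations \eqref{eq:shift} and \eqref{eq:kill} yield
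\[
 Q_{\Psi\alpha_j^2}(\gamma)=-Q_\Phi\bigl(\pi^*(\alpha_j\gamma)\bigr)
 =Q_{\Phi A_j^2}(\pi^*\gamma)+Q_\Phi(x)>0.
\]
This proves \eqref{eq:lower}.

By Proposition~\ref{prop:semi}, \eqref{eq:lower} and Lemma~\ref{lem:signature}, the negative index of $Q^{p,q}_\Omega$ is $N(p,q)$. The same argument applies with $\eta_j-s\pi^*\omega$ in place of $\eta_j$, for small $s$. The form $Q^{p,q}_\Psi$ is standard by induction on $j$. Together with \eqref{eq:lower}, these are the hypotheses of Lemma~\ref{lem:radical}. Therefore $Q^{p,q}_\Omega$ is standard.
\end{proof}

\section{Applications and sharpness}\label{sec:app}

\subsection{Singular \texorpdfstring{$m$}{m}-positive currents}
A real $(1,1)$-form $\eta$ is $m$-positive with respect to $\omega$ if $\eta^a\wedge\omega^{d-a}>0$ for $1\le a\le m$. We say that closed real $(1,1)$-currents $T_i$ have \emph{logarithmic singularities along} $Z$ if, for some composition $\pi\colon Y\to X$ of smooth blow-ups over $Z$, each $\pi^*T_i$ is the sum of a smooth form $\theta_i$ and a real divisor lying over $Z$.

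\begin{corollary}\label{cor:currents}
Let $p,q\ge1$ and $p+q<m\le d$. Let $T_1,\ldots,T_{m-p-q}\ge-C\omega$ have logarithmic singularities along $Z$, where $\dim Z\le\max\{p,q\}$. Suppose that, for some $\varepsilon>0$, each $T_i-2\varepsilon\omega$ is $m$-positive on $X\setminus Z$. Then $(\omega^{d-m}[T_1]\cdots[T_{m-p-q}],\omega)$ is a Hodge--Riemann pair in bidegree $(p,q)$.
\end{corollary}
\begin{proof}
We use the following statement from \cite[Proposition~2.13]{clnq}. Let $\Upsilon\subset\R^d$ be closed, symmetric, bounded below, and stable under increasing coordinates, and let $c>0$. There is $\delta>0$ such that, whenever a Hermitian form $B$ has eigenvalues in $\Upsilon$ relative to $A>0$ and $K\ge cA$, the form $B+K$ has eigenvalues in $\Upsilon$ relative to $A+\delta K$.

Choose a K\"ahler form $\kappa$ on $Y$ with $\pi_*[\kappa]=[\omega]$. Outside $\pi^{-1}(Z)$, take $A=\pi^*\omega$, $B=\theta_i-2\varepsilon\pi^*\omega$ and $K=\varepsilon\kappa$. For $\Upsilon$, take the part of the closed $m$-positive cone where all coordinates are at least $-C-2\varepsilon$. By continuity, $B+K$ lies in the closed $m$-positive cone of $\omega'=\pi^*\omega+\delta\varepsilon\kappa$ on all of $Y$. Hence $\eta_i=\theta_i-2\varepsilon\pi^*\omega+2\varepsilon\kappa$ is $m$-positive with respect to $\omega'$.

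The sequence of $d-m$ copies of $\omega'$ followed by the $\eta_i$ is globally good \cite[Proposition~2.10]{li}. We have $\pi_*[\omega']=(1+\delta\varepsilon)[\omega]$, and $\pi_*[\eta_i]=[T_i]$ because $\codim Z\ge2$. Apply Theorem~\ref{main:good} with $j=d-p-q$.
\end{proof}

We do not claim that the bound on $\dim Z$ in this corollary is optimal for $m<d$.

\subsection{Intersection inequalities and the power map}
\begin{proof}[Proof of Corollary~\ref{main:power}]
(a) We have $\codim\En(\alpha)\ge j$. Theorem~\ref{main:big} in bidegree $(0,0)$ gives $s_0,\ldots,s_j>0$. In bidegree $(1,1)$, it shows that $\beta\mapsto\int_X\alpha^{j-1}\omega^{d-1-j}\beta^2$ has signature $(1,h^{1,1}(X)-1)$. This form is positive at $\omega$. The reverse Cauchy--Schwarz inequality for $\omega$ and $\alpha$ gives the inequality and its equality case.

(b) The signature is given by Corollary~\ref{main:single} with $p=q=1$. It implies that the power map is a local diffeomorphism. It remains to prove injectivity, which is trivial for $d=2$. Let $d\ge3$, and let $\alpha,\alpha'\in\mathcal K_1(X)$ have the same $(d-1)$-th power. Put $\beta=\alpha-\alpha'$ and $\Omega=\sum_{i=0}^{d-2}\alpha^i(\alpha')^{d-2-i}$, so that $\Omega\beta=0$.

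Choose K\"ahler classes $A,A'$ on $Y$ as in \eqref{eq:kahlermodel}, and put $\Theta=\sum_{i=0}^{d-2}A^i(A')^{d-2-i}$. Since $\dim Z\le1$, Lemma~\ref{lem:type} gives $\int_Y\Theta\,\pi^*\xi=\int_X\Omega\xi$ for all $\xi\in H^{2,2}(X)$. With $x=\pi^*\beta$ and $\lambda=\pi^*\omega$, we get
\[
 \int_Y\Theta x^2=\int_Y\Theta\lambda x=0,\qquad\int_Y\Theta\lambda^2>0.
\]
By Ross and Toma \cite{rt}, a nonzero Schur polynomial of degree $d-2$ in K\"ahler classes defines a form of signature $(1,h^{1,1}(Y)-1)$ on $H^{1,1}(Y,\R)$. This applies to $\Theta$. Hence $x=0$ and $\alpha=\alpha'$.
\end{proof}

\subsection{Sharpness of the range}
\begin{proposition}\label{prop:sharp}
Let $p\ge q\ge0$, $p+q<d$ and $p\le d-2$. There are a smooth projective $d$-fold $X$ and a rational big class $\alpha$ with $\dim\En(\alpha)=p+1$ such that $\alpha^{d-p-q}$ is not injective on $H^{p,q}(X)$.
\end{proposition}
\begin{proof}
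Put $r=d-p-q\ge1$ and $c=r+q-1\ge1$. Let
\[
 X_0=\mathbb P\bigl(\mathcal O(-1)\oplus\mathcal O^{\oplus c}\bigr)\longrightarrow\mathbb P^{q+1}
\]
be the bundle of one-dimensional quotients. Let $\zeta$ be its tautological class and $h$ the hyperplane class of the base. Then $\dim X_0=2q+r$ and
\[
 H^*(X_0,\R)=\R[h,\zeta]\big/\bigl(h^{q+2},\ \zeta^c(\zeta+h)\bigr).
\]
The class $\zeta+2h$ is ample, and the base locus of $|\zeta|$ is the section $S\simeq\mathbb P^{q+1}$ given by the quotient $\mathcal O(-1)$. For $0<t\le1$, the class
\[
 \zeta+th=\bigl(1-\tfrac t2\bigr)\zeta+\tfrac t2(\zeta+2h)
\]
is therefore big, with non-K\"ahler locus contained in $S$.

Take $t=(q+1)/(r+q)$ and write $(1+z)(1+tz)^{-r}=\sum_ib_iz^i$. Then
\[
 b_{q+1}=(-t)^q\left(\binom{r+q-1}{q}-t\binom{r+q}{q+1}\right)=0.
\]
Put $x=\sum_{i=0}^qb_ih^i\zeta^{q-i}$. This class is nonzero, because $b_0=1$ and both relations have degree larger than $q$. Since $b_{q+1}=0$ and $h^{q+2}=0$,
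\[
 (\zeta+th)^rx=\zeta^c(\zeta+h)=0.
\]

Let $B$ be an abelian variety of dimension $p-q$, with an ample class $\theta$ and a nonzero holomorphic form $\sigma$ of top degree. On $X=X_0\times B$, the class $\alpha=\zeta+th+\theta$ is big and $\En(\alpha)\subseteq S\times B$. As $\theta\sigma=0$, the nonzero class $x\sigma\in H^{p,q}(X)$ is killed by $\alpha^r$. Finally, $\dim(S\times B)=p+1$, and Corollary~\ref{main:single} excludes $\dim\En(\alpha)\le p$.
\end{proof}

\begin{example}\label{ex:reference}
Take $X=\mathbb P(\mathcal O(-1)\oplus\mathcal O^{\oplus2})$ over $\mathbb P^1$ and $\alpha=\zeta+th$ with $0<t<1/3$. Then $\alpha\in\mathcal K_1(X)$ and $\int_X\alpha^3=3t-1<0$. By Corollary~\ref{main:single}, $(\alpha,\omega)$ is a Hodge--Riemann pair in bidegree $(1,1)$, so $\beta\mapsto\int_X\alpha\beta^2$ has signature $(1,1)$. This form is negative at $\alpha$, and hence positive on the line orthogonal to $\alpha$. Thus $Q_\alpha$ is negative definite on $P^{1,1}(\alpha,\alpha)$, and $(\alpha,\alpha)$ is not a Hodge--Riemann pair.
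\end{example}

\end{document}
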